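\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\def\ep{\varepsilon}
\def\cx{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\O{{\mathcal O}}
\def\bH{{\mathbf H}}
\def\fq{{\mathfrak q}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\addtocounter{section}{1}

\begin{document}

\title{\bf Recursion Formulas for Spin Hurwitz Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
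Spin Hurwitz numbers count covers of a spin curve according to the parity of the number of sections of a line bundle on the cover. We refine the recursion formulas of Lee and Parker so that they count covers according to the number of sections itself, with no restriction on the ramification. The refined recursion holds in every genus and records a parity for each real representation of the monodromy group $G$. We prove that, on a general spin curve of genus at least a constant times $\log|G|$, these parities and the local monodromy determine the number of sections. The logarithmic bound is optimal up to the constant. The proof splits off handles with trivial monodromy and reattaches them so that each bounded group of handles reduces the excess sections, or their concentration, by a fixed factor.
\end{abstract}

\bigskip

Let $(D,N)$ be a spin curve of genus $h$, that is, a smooth complex projective curve with a line bundle satisfying $N^2=K_D$. Its parity is $p=(-1)^{h^0(N)}$. Fix points $q_1,\dots,q_k\in D$ and partitions $m^1,\dots,m^k$ of $d$. Consider the degree $d$ covers $f:C\to D$, possibly disconnected, that have profile $m^j$ over $q_j$ and no other ramification. Each carries the line bundle
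\begin{equation}\label{Nf}
N_f\ =\ f^*N\otimes\O\Big(\sum_{x\in C}\big\lfloor\tfrac{m_x-1}{2}\big\rfloor\,x\Big),
\end{equation}
where $m_x$ is the ramification index at $x$. For general $(D,N,q_1,\dots,q_k)$ we define the {\em spin Hurwitz polynomial}
\[
P^{h,p}_{m^1,\dots,m^k}(t)\ =\ \sum_f\frac{t^{\,h^0(C,N_f)}}{|\Aut(f)|}.
\]
Its value at $t=1$ is the classical Hurwitz number. If all parts of the $m^j$ are odd, then $N_f$ is a theta characteristic and the value at $t=-1$ is the spin Hurwitz number $H^{h,p}_{m^1,\dots,m^k}$. Lee and Parker \cite[Theorem 1.1]{LP} proved that
\begin{equation}\label{LP}
H^{h,p}_{m^1,\dots,m^k}=\sum_m z_m\,H^{h_1,p_1}_{m^1,\dots,m^{k_0},m}\,H^{h_2,p_2}_{m,m^{k_0+1},\dots,m^k},
\qquad
H^{h,p}_{m^1,\dots,m^k}=\sum_m z_m\,H^{h-1,p}_{m,m,m^1,\dots,m^k}.
\end{equation}
Here $m$ runs over partitions of $d$ into odd parts and $z_m$ is the order of the corresponding centralizer in $S_d$. The first formula requires $h=h_1+h_2$ and $p=p_1p_2$, and the second requires $h\ge2$ or $(h,p)=(1,+)$. Our aim is to compute the whole polynomial by formulas of this kind. The difficulty is that $h^0$, unlike its parity, is not a deformation invariant.

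We first decompose $h^0$ according to monodromy. Put $D^\circ=D\setminus\{q_1,\dots,q_k\}$, and fix a finite group $G$ and conjugacy classes $c=(c_1,\dots,c_k)$. A {\em $G$-cover with classes $c$} is a homomorphism $\phi:\pi_1D^\circ\to G$ taking a small loop around $q_j$ into $c_j$. A unitary representation $V$ of $G$ then gives a flat bundle on $D^\circ$. Extend it to a bundle $\overline V$ on $D$ by allowing the holomorphic sections of norm $o(|z|^{-1/2})$ at each $q_j$, and set
\[
E_V\ =\ N\otimes\overline V .
\]
Near $q_j$ the bundle $\overline V$ has a frame of sections $z^\alpha v$, with $v$ flat and $\alpha\in(-\frac12,\frac12]$. The Euler characteristic $\chi(E_V)$ is minus the sum of all these exponents, so it depends only on $V$ and $c$. For the permutation representation of a cover $f$ one has $E_V=f_*N_f$.

Call a representation {\em admissible} if no $c_j$ acts on it with eigenvalue $-1$. Each admissible irreducible real representation $W$ has a parity
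\[
\epsilon_\phi(W)\ =\ (-1)^{h^0(E_{W\otimes\cx})},
\]
which is a deformation invariant \cite{At,Mu}. Let $A$ be the group $\prod_W\{\pm1\}$, where the product is over all irreducible real representations. Lifting to $\Pin(W)$ in each of them gives a central extension $\Gamma$ of $G$ by $A$. Section~\ref{s2} specifies a lift $\hat c\in\Gamma$ of a representative of each class $c$. Write $z_c$ for the order of the centralizer.

\begin{theorem}\label{Rec}
There are elements $\bH^{h,p}_{\gamma_1,\dots,\gamma_k}\in\Q[A]$, defined for all $\gamma_j\in\Gamma$ and $(h,p)\neq(0,-)$, with the following properties. The sums in (a) and (b) are over all conjugacy classes of $G$.
\begin{itemize}
\item[(a)] If $h=h_1+h_2$, $p=p_1p_2$ and $0\le k_0\le k$, then
\[
\bH^{h,p}_{\gamma_1,\dots,\gamma_k}\ =\ \sum_c z_c\ \bH^{h_1,p_1}_{\gamma_1,\dots,\gamma_{k_0},\hat c}\ \bH^{h_2,p_2}_{\hat c^{-1},\gamma_{k_0+1},\dots,\gamma_k}.
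\]
\item[(b)] If $h\ge2$ or $(h,p)=(1,+)$, then
\[
\bH^{h,p}_{\gamma_1,\dots,\gamma_k}\ =\ \sum_c z_c\ \bH^{h-1,p}_{\hat c,\hat c^{-1},\gamma_1,\dots,\gamma_k}.
\]
\item[(c)] After the inadmissible factors of $A$ are discarded, $\bH^{h,p}_{\hat c_1,\dots,\hat c_k}$ becomes $\frac1{|G|}\sum_\phi[\epsilon_\phi]$, where the sum is over the $G$-covers with classes $c$.
\end{itemize}
For $G=S_d$, evaluation on the permutation representation turns (a) and (b) into (\ref{LP}).
\end{theorem}

The data counted in (c) bound the number of sections from below. For an irreducible complex representation $V$, put
\[
e(V)\ =\ \begin{cases}
\tfrac12\big(1-\epsilon_\phi(W)\big)&\text{if $V=W\otimes\cx$ with $W$ real and admissible,}\\[1mm]
\max\big(\chi(E_V),0\big)&\text{otherwise.}
\end{cases}
\]
Then $h^0(E_V)\ge e(V)$. Our main result gives the range in which equality holds.

\begin{theorem}\label{Main}
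There is an absolute constant $B$ with the following property. If $h\ge B\log(2|G|)$ and $(D,N,q_1,\dots,q_k)$ is general, then
\[
h^0(D,E_V)\ =\ e(V)
\]
for every surjection $\phi:\pi_1D^\circ\to G$ and every irreducible representation $V$ of $G$.
\end{theorem}

The bound does not depend on the parity of $N$, the number of branch points, or the ramification.

\begin{cor}\label{Count}
Let $f$ be a degree $d$ cover of a general pointed spin curve of genus $h$, with monodromy group $G$ and permutation representation $\bigoplus V^{\mu_V}$. If $h\ge B\log(2|G|)$, then
\begin{equation}\label{pred}
h^0(C,N_f)\ =\ \sum_V\mu_V\,e(V).
\end{equation}
This applies to all Galois covers when $h\ge B\log 2d$. It applies to all covers when $h\ge B\log(2\cdot d!)$, a bound of order $d\log d$. In the latter range, Theorem~\ref{Rec} for the subgroups of $S_d$ determines $P^{h,p}_{m^1,\dots,m^k}(t)$ for arbitrary partitions $m^j$.
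\end{cor}

One might hope that (\ref{pred}) holds for all covers once $h\ge2$. It does not, and the logarithm in Theorem~\ref{Main} cannot be replaced by a function of slower growth.

\begin{theorem}\label{Sharp}
Every spin curve of genus $h\ge2$ has an \'etale Galois cover for which (\ref{pred}) fails. If $h$ is even, the group can be taken to have order $3\cdot2^{2h+1}$.
\end{theorem}

Thus the order of the threshold is determined in terms of $|G|$, and in terms of the degree for Galois covers. For all covers of degree $d$ it lies between constant multiples of $\log d$ and $d\log d$, and we do not close that gap. The constant $B$ is effective but very large.

\medskip

Theorem~\ref{Rec} is proved in Section~\ref{s2}. The proof of Theorem~\ref{Main} has four steps.

\medskip
\noindent{\sc Step 1:} {\bf Splitting off handles.} Section~\ref{s3} shows by an entropy argument that the cover is obtained from a cover of a curve of genus $O(\log 2|G|)$ by attaching handles. The positions of these handles and the gluing of the cover across them can be chosen freely.

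\medskip
\noindent{\sc Step 2:} {\bf The effect of one handle.} Section~\ref{section4} describes the sections on a curve with a thin handle. The handle imposes linear conditions on all jets at its two feet. It also provides a point at which each section takes approximately the sum of its values at the feet.

\medskip
\noindent{\sc Step 3:} {\bf Balancing.} In Section~\ref{s5} we use logarithmically many handles to arrange that all relevant sections are detected by their values at 33 points. A theorem of Landesman and Litt provides the initial bound, uniformly in $k$.

\medskip
\noindent{\sc Step 4:} {\bf Mixing and cancellation.} A handle may still remove very few sections, because their values may be badly placed relative to the action of $G$. Section~\ref{s6} measures this by a fourth moment. A bounded number of handles either halves that moment or removes a fixed fraction of the sections. Section~\ref{s7} completes the proof.

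\medskip

Section~\ref{s8} proves Theorem~\ref{Sharp} and works out the polynomials in degree three.

\medskip

Spin Hurwitz numbers were introduced by Eskin, Okounkov and Pandharipande \cite{EOP}. Gunningham \cite{G} computed all of them by a topological field theory, which also yields (\ref{LP}); see \cite{IT} for other finite groups. These works, like the later developments in \cite{GKLS,CH}, involve only the parity of $h^0$. Theorem~\ref{Rec} applies the same algebra to Serre's formula \cite{S} for all real representations at once, and the main new content of this paper is Theorem~\ref{Main}. Stabilization of finite covers goes back to Livingston \cite{Li} and to Dunfield and Thurston \cite{DT}, who split off a handle when $h>|G|$. Removing harmonic spinors by surgery is an idea from \cite{BD,ADH}. Entropy increments and fourth moment bounds for rank are standard probabilistic tools. The bundles behind Theorem~\ref{Sharp} are those of Raynaud \cite{R}.

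\section{Parities and the proof of Theorem~\ref{Rec}}\label{s2}

For a real orthogonal representation $W$, let $\Pin(W)$ be the double cover of $O(W)$ in the Clifford algebra with $v^2=|v|^2$. Define $w_W:G\to\Z/2$ by $\det g=(-1)^{w_W(g)}$. An element of $\Gamma$ is an element $g\in G$ together with a lift to $\Pin(W)$ for each irreducible $W$. We write $\tilde g$ for an arbitrary element of $\Gamma$ over $g$.

If $g$ has no eigenvalue $-1$ on $W$, it has a unique skew logarithm with eigenvalues in $(-\pi i,\pi i)$. Exponentiating this logarithm in ${\rm Spin}(W)$ gives the {\em short lift} of $g$. Short lifts are compatible with conjugation and inversion. We choose $\hat c$ so that its component in $\Pin(W)$ is the short lift whenever that is defined. The other components are arbitrary.

Let $\Sigma$ be an oriented surface of genus $h$ with one boundary circle. Choose generators $a_i,b_i$ of $\pi_1\Sigma$ with boundary word $\prod[a_i,b_i]$. A spin structure corresponds to a quadratic form $\fq$ on $H_1(\Sigma,\Z/2)$. Its Arf invariant is the parity of the spin structure, and a simple closed curve has $\fq=0$ exactly when the spin structure on it bounds \cite{J}. For $\phi:\pi_1\Sigma\to G$ set
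\[
\kappa(\phi)\ =\ s(\phi)\prod_{i=1}^h\big[\widetilde{\phi(a_i)},\widetilde{\phi(b_i)}\big]\ \in\Gamma,
\qquad
s(\phi)_W=(-1)^{(\dim W+1)\Arf(\fq)+\Arf(\fq+w_W\circ\phi)} .
\]
The product of commutators is the value on $\partial\Sigma$ of any lift of $\phi$ to $\Gamma$. It therefore does not depend on the generators.

\begin{lemma}\label{serre}
Let $\phi$ be a $G$-cover of $D^\circ$. Take $\Sigma\subset D^\circ$ and loops $l_j$ around the $q_j$ with $\prod[a_i,b_i]\prod l_j=1$. If $W$ is admissible, then $\epsilon_\phi(W)$ is the product of $\kappa(\phi|_\Sigma)_W$ and the short lifts of $\phi(l_1),\dots,\phi(l_k)$, in this order.
\end{lemma}

\begin{proof}
Serre \cite[Th\'eor\`eme 2]{S} proved that every holomorphic orthogonal bundle $F$ on $D$ satisfies
\[
h^0(N\otimes F)\ \equiv\ (\rank F+1)\,h^0(N)+h^0(N\otimes\det F)+w_2(F)\pmod 2.
\]
The bundle $F=\overline{W\otimes\cx}$ is orthogonal, since its exponents lie in $(-\frac12,\frac12)$. The first two terms on the right give $s(\phi)_W$. Topologically, $F$ extends the flat bundle across $q_j$ using the path defined by the logarithm of $\phi(l_j)$. The obstruction $(-1)^{w_2(F)}$ to lifting to $\Pin(W)$ is therefore the product of the lifted commutators and the short lifts.
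\end{proof}

Let $G$ act on $\Gamma$ by
\[
g*\gamma\ =\ \sigma(g,\gamma)\,\tilde g\gamma\tilde g^{-1},\qquad \sigma(g,\gamma)_W=(-1)^{w_W(g)w_W(\gamma)}.
\]
This is an action by automorphisms that fixes $A$ and preserves short lifts. For $\gamma$ lying over the class $c$, put $\la\gamma\ra=z_c^{-1}\sum_{g}g*\gamma\in\Q[\Gamma]$.

Put $\Lambda^{h,p}=\sum_\phi\kappa(\phi)$, where the sum is over all $\phi:\pi_1\Sigma\to G$. This depends only on $h$ and $p=(-1)^{\Arf(\fq)}$, because diffeomorphisms of $\Sigma$ act transitively on the forms with given Arf invariant. It is invariant under $*$. It is also central, because all $w_W$ vanish on its support. Additivity of the Arf invariant gives
\begin{equation}\label{mult}
\Lambda^{h_1+h_2,\,p_1p_2}\ =\ \Lambda^{h_1,p_1}\Lambda^{h_2,p_2}.
\end{equation}
Let $\tr:\Q[\Gamma]\to\Q[A]$ discard the group elements outside $A$, and define
\begin{equation}\label{defH}
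\bH^{h,p}_{\gamma_1,\dots,\gamma_k}\ =\ \frac1{|G|}\,\tr\big(\Lambda^{h,p}\la\gamma_1\ra\cdots\la\gamma_k\ra\big).
\end{equation}
In particular, this gives the initial values for $(h,p)=(0,+)$ and $(1,-)$.

\begin{proof}[Proof of Theorem~\ref{Rec}]
The terms of (\ref{defH}) that lie in $A$ are those satisfying the relation of $\pi_1D^\circ$. Thus (c) follows from Lemma~\ref{serre}.

If $X,Y\in\Q[\Gamma]$ are invariant under $*$, then
\[
\tr(XY)\ =\ \sum_{g\in G}\tr(X\tilde g)\tr(\tilde g^{-1}Y)\ =\ \sum_c\frac{z_c}{|G|}\,\tr\big(X\la\hat c\ra\big)\tr\big(\la\hat c^{-1}\ra Y\big).
\]
With (\ref{mult}), this gives (a). On a torus with $\fq(a_1)=\fq(b_1)=0$, the sign $s(\phi)$ equals $\sigma(\phi(b_1),\phi(a_1))$. Hence
\[
\Lambda^{1,+}\ =\ \sum_{a,b\in G}\tilde a\,(b*\tilde a^{-1})\ =\ \sum_c z_c\,\la\hat c\ra\la\hat c^{-1}\ra,
\]
which gives (b).

Finally, let $G=S_d$, and apply the character of $A$ that multiplies the components at the irreducible summands of ${\mathbb R}^d$. Suppose that a permutation contains a cycle $y$ of even length. In $\Pin({\mathbb R}^d)$ its lift is $\tilde y\gamma'$, where $\tilde y$ is odd and $\gamma'$ involves only the other coordinates. Then $y*\tilde y=-\tilde y$ and $y*\gamma'=\gamma'$, so such a class contributes zero. For the remaining classes $\la\hat c^{-1}\ra=\la\hat c\ra$, and we obtain (\ref{LP}).
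\end{proof}

\section{Splitting off handles}\label{s3}

A {\em covered curve} is a pointed spin curve $(X,N)$ with a connected Galois $G$-cover of the complement $X^\circ$ of the marked points. Two covered curves have the same {\em type} if an orientation-preserving diffeomorphism matches their marked points, spin structures and covers.

A {\em port} is a point $x$ of the cover together with a nonzero vector in the fiber of $N$ below it. A section $s$ of $E_V$ has a value $s(x)\in V$ at a port. Changing the port over a given point of $X^\circ$ multiplies these values by $\lambda g$, where $\lambda\in\cx^*$ and $g\in G$ are arbitrary. We use the same letter for a port and its image in $X$.

Let $x,y$ be ports over distinct points. Choose coordinates $z,w$ on disjoint disks of radius $2\delta$ around these points, so that the given vectors are $\sqrt{dz}$ and $\sqrt{dw}$. Use $x$ and $y$ to trivialize the cover over the disks. For small $\ep>0$, remove the disks of radius $\ep^2/2\delta$ and identify the remaining annuli by
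\begin{equation}\label{plumb}
zw=-\ep^2,\qquad \sqrt{dw}=\frac{\ep}{z}\,\sqrt{dz}.
\end{equation}
This {\em plumbing} produces a covered curve $X_\ep$ whose genus is larger by one. The space of ports is connected, and so is the space of pairs of ports over distinct points. Consequently the type of $X_\ep$ depends only on the type of $X$. We call it the {\em stabilization}.

\begin{lemma}\label{loop}
Let $\Sigma$ be an oriented surface with one boundary circle and genus at least $400\log|G|+2$. Every homomorphism $\pi_1\Sigma\to G$ kills a nonseparating simple closed curve.
\end{lemma}

\begin{proof}
Use the generators $a_i,b_i$ of Section~\ref{s2}, based on the boundary. For an interval $J$ of indices, let $\Mod_J$ be the mapping class group of the subsurface carrying the generators indexed by $J$. It fixes the other generators. The loops $a_i$ and $a_ia_j$, for $i<j$ in $J$, are nonseparating simple loops with the same orientation at the base point. They therefore lie in one $\Mod_J$-orbit.

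Choose $\phi$ uniformly in the orbit of the given homomorphism under the full mapping class group. Let $\mu_J$ be the conditional law of $\phi(a_i)$, $i\in J$, given the $\Mod_J$-orbit of $\phi$. The mean entropy of $\mu_J$ is a function $\eta(|J|)$, because mapping classes can shift the block of generators indexed by $J$. Since $0\le\eta\le\log|G|$, there is an integer $j$ with $1\le j\le200\log|G|+1$ and
\[
\eta(j+1)-\eta(j)\ <\ \tfrac1{200}.
\]

Let $\mu_1$ and $\mu_2$ belong to the intervals $[1,j]$ and $[j+1,2j]$, and put $Y=\phi(a_{j+1})$. Given the $\Mod_{[1,j]}$-orbit, $Y$ is constant, and $\phi(a_j)$ and $\phi(a_ja_{j+1})$ have laws $\mu_1$ and $\mu_1Y$. Both of these measures average to $\mu_{[1,j+1]}$ over a $\Mod_{[1,j+1]}$-orbit, and they have the same entropy. So each has mean relative entropy $\eta(j+1)-\eta(j)$ with respect to $\mu_{[1,j+1]}$. By Pinsker's inequality, the total variation distance satisfies $\EE\dist(\mu_1Y,\mu_1)<\frac1{10}$. The same argument applies to left translates of $\mu_2$. Thus
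\[
\delta_1=\sum_y\mu_2(y)\dist(\mu_1y,\mu_1)\qquad\text{and}\qquad\delta_2=\sum_x\mu_1(x)\dist(x\mu_2,\mu_2)
\]
both have mean less than $\frac1{10}$. Fix $\phi$ for which $\delta:=\delta_1+\delta_2<\frac15$.

Now let $X$ and $Y$ be independent with laws $\mu_1$ and $\mu_2$, and put $Z=XY$. The law of $Z$ is within $\delta_i$ of $\mu_i$, so $\dist(\mu_1,\mu_2)\le\delta$. The law of $(Y,Z)$ is within $\delta_1$ of $\mu_2\times\mu_1$, hence within $2\delta$ of $\mu_1\times\mu_1$. It follows that the laws of $X=ZY^{-1}$ and $X^{-1}=YZ^{-1}$ are within $4\delta$ of each other. The law of $X^{-1}$ is then within $5\delta<1$ of $\mu_2$, so some $x$ has $\mu_1(x)>0$ and $\mu_2(x^{-1})>0$. Acting separately on the two subsurfaces gives a homomorphism in the orbit with $a_j\mapsto x$ and $a_{j+1}\mapsto x^{-1}$. It kills $a_ja_{j+1}$.
\end{proof}

\begin{prop}\label{split}
A covered curve of genus at least $402\log|G|+3$ has the type of an iterated stabilization of a covered curve of genus $h_1$, where $2\le h_1\le402\log|G|+3$.
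\end{prop}

\begin{proof}
If the genus is at least $400\log|G|+3$, two applications of Lemma~\ref{loop} give disjoint, homologically independent simple closed curves with trivial monodromy. Either one of them or their band sum has $\fq=0$. Cut along such a curve and cap off with two disks. The spin structure and the $G$-bundle extend over the disks, and plumbing reverses the operation. Repeat, keeping away from the earlier disks, until the genus is less than $400\log|G|+3$.

The resulting $G$-bundle may be disconnected. In that case, reversing one of the surgeries enlarges its monodromy group, since the original bundle was connected. After at most $\log_2|G|$ such reversals the bundle is connected. The remaining reversals are stabilizations.
\end{proof}

\section{Sections on a plumbed curve}\label{section4}

In Sections~\ref{section4}--\ref{s6} we fix an irreducible unitary representation $V$ of dimension $r$. We write $E=E_V$ and $E'=K_X\otimes E^*$. Fix a point $o\in X^\circ$ away from the plumbing disks, and let
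\[
F=E(\ell o),\qquad F'=E'(-\ell o)
\]
for an integer $\ell$. Sections of $F'$ take values in $V^*$, and $\la\ ,\ \ra$ denotes the bilinear pairing of $V$ with $V^*$. Everything below is symmetric in $F$ and $F'$. Plumbing does not change $\chi(F)=h^0(F)-h^0(F')$, so it changes $h^0(F)$ and $h^0(F')$ by the same amount.

Fix ports $x,y$. Let $H_j\subset V\oplus V$ be the space of coefficients of $z^j$ and $w^j$ in the sections of $F(-jx-jy)$. Define $H'_j\subset V^*\oplus V^*$ in the same way, and put
\[
\omega\big((a,b),(a',b')\big)\ =\ \la b,a'\ra-\la a,b'\ra .
\]

\begin{lemma}\label{neck}
For small $\ep$ there is an injective linear map $s\mapsto s_0$ from $H^0(X_\ep,F)$ to $H^0(X,F)$. The following hold with errors $O(\ep)\|s_0\|$.
\begin{itemize}
\item[(a)] We have $s=s_0$ on each compact subset of $X\setminus\{x,y\}$. At the port $z=\ep$ on the neck, $s$ has the value $s_0(x)+s_0(y)$.
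\item[(b)] For each $t\in H^0(X,F')$ we have $\la s_0(y),t(x)\ra=\la s_0(x),t(y)\ra$.
\end{itemize}
Moreover, for small $\ep$,
\begin{equation}\label{drop}
h^0(X_\ep,F)\ \le\ h^0(X,F)-\sum_{j\ge0}\rank\big(\omega|_{H_j\times H'_j}\big).
\end{equation}
\end{lemma}

\begin{proof}
On the neck write $s=\sum a_jz^j\sqrt{dz}=\sum b_jw^j\sqrt{dw}$. By (\ref{plumb}),
\begin{equation}\label{laurent}
a_{-j-1}=(-1)^j\ep^{2j+1}b_j,\qquad b_{-j-1}=(-1)^{j+1}\ep^{2j+1}a_j\qquad(j\ge0).
\end{equation}
Define $Ts=(\ep^{j+1/2}a_j,\ep^{j+1/2}b_j)_{j\ge0}\in\ell^2(V\oplus V)$, and use the same notation for sections on $X$. The map $T$ is injective. Apply the residue theorem to $\la s,t\ra$ on the complement of the disks of radius $\delta$. Using (\ref{laurent}), we get
\begin{equation}\label{res}
\Omega(Ts,Tt)=0\quad\text{for all }t\in H^0(X,F'),\qquad\text{where }\ \Omega=\bigoplus_{j\ge0}(-1)^j\omega .
\end{equation}

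Let $s^-$ denote the two polar parts of $s$. By (\ref{laurent}), they are $O(\ep^{1/2})\|Ts\|$ on the annuli of radii $\delta$ and $2\delta$. Let $\beta$ be a cutoff function that is supported in the larger disks and equals 1 on the smaller ones. Then $u=s-\beta s^-$ extends to a smooth section on $X$, with $\bar\partial u=-(\bar\partial\beta)s^-$. Let $s_0$ be the $L^2$ projection of $u$ to $H^0(X,F)$. The elliptic estimate on the fixed curve $X$ gives
\[
\|u-s_0\|_{L^2}\ =\ O(\ep^{1/2})\|Ts\|.
\]
On the smaller disks $u$ is holomorphic, with Taylor coefficients $a_j$ and $b_j$. Cauchy's estimates therefore give
\begin{equation}\label{close}
\|Ts-Ts_0\|\ =\ O(\ep)\|Ts\|.
\end{equation}
Thus $s\mapsto s_0$ is injective, $\|Ts\|=O(\ep^{1/2})\|s_0\|$, and $\|u-s_0\|_{L^2}=O(\ep)\|s_0\|$. Part (a) follows, since the value at $z=\ep$ is $\sum_{j\ge0}\ep^j(a_j+(-1)^jb_j)$. Part (b) follows on dividing (\ref{res}) by $\ep$.

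Choose a basis of $H^0(X,F)$ adapted to the filtration by the spaces $H^0(F(-jx-jy))$. Rescaling its members shows that the subspace $TH^0(X,F)$ converges to $\bigoplus H_j$ as $\ep\to0$. Likewise $TH^0(X,F')$ converges to $\bigoplus H'_j$. By (\ref{close}), every sequence $\ep\to0$ has a subsequence along which $TH^0(X_\ep,F)$ converges to a subspace of $\bigoplus H_j$ of the same dimension. By (\ref{res}), this subspace is $\Omega$-orthogonal to $\bigoplus H'_j$. This proves (\ref{drop}).
\end{proof}

To estimate the ranks in (\ref{drop}), put $\Delta_i=\lceil i/2\rceil x+\lfloor i/2\rfloor y$ and
\[
\rho_i\ =\ h^0(F(-\Delta_i))-h^0(F(-\Delta_{i+1})).
\]
Define $\rho'_i$ in the same way from $F'$.

\begin{lemma}\label{levels}
Suppose that $x$ and $y$ lie over general points.
\begin{itemize}
\item[(a)] We have $r\ge\rho_0\ge\rho_1\ge\cdots$ and $h^0(F(-\Delta_i))\le h^0(F(-io))$. The same holds for $F'$.
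\item[(b)] Plumb at $x$ and $gy$ with $\ep$ small. Averaged over $g\in G$, the decrease in $h^0(F)$ is at least
\[
\frac1r\sum_{i\ge0}\rho_i\,\rho'_{i+1}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The second inequality is semicontinuity as $x,y\to o$. For the first, let $S(i,j)\subset V$ be the space of coefficients of $z^i$ at $x$ in sections of $F(-ix-jy)$. Clearly $S(i,j+1)\subset S(i,j)$. Near a general pair, a section of $F(-(i+1)x-jy)$ extends to a holomorphic family depending on $x$. Differentiating in $x$ lowers the order of vanishing by one and multiplies the leading coefficient by $-(i+1)$. Hence $S(i+1,j)\subset S(i,j)$. Now $\rho_{2j}=\dim S(j,j)$, and $\rho_{2j+1}=\dim S(j,j+1)$ by the symmetry between $x$ and $y$.

(b) Let $\mathcal A_j$ be the first projection of $H_j$, and let $\mathcal B_j=\{b:(0,b)\in H_j\}$. Their dimensions are $\rho_{2j}$ and $\rho_{2j+1}$. Define $\mathcal A'_j$ and $\mathcal B'_j$ similarly. The form $\omega$ vanishes on $(0\oplus\mathcal B_j)\times(0\oplus\mathcal B'_j)$. So, after $y$ is replaced by $gy$, its rank is at least the sum of the ranks of $\la\ ,\ \ra$ on $\mathcal A_j\times g\mathcal B'_j$ and on $g\mathcal B_j\times\mathcal A'_j$.

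In orthonormal bases these two pairings are contractions, so each rank is at least the squared Hilbert--Schmidt norm. By Schur orthogonality, the means of the squared norms are $\rho_{2j}\rho'_{2j+1}/r$ and $\rho_{2j+1}\rho'_{2j}/r$. Sum over $j$ and use (\ref{drop}) and (a).
\end{proof}

\section{Balancing the bundle}\label{s5}

From now on, the constants implied by $O(\cdot)$ are absolute. Interchanging $E$ and $E'$ if necessary, we assume that $\chi(E)\le0$.

We need the following theorem of Landesman and Litt \cite[Theorem 1.3.4(2)]{LL}. Consider a flat bundle with regular singularities and irreducible monodromy on a hyperbolic pointed curve. After an isomonodromic deformation to an analytically general nearby pointed curve, consecutive slopes of its Harder--Narasimhan filtration differ by at most 1.

\begin{prop}\label{balance}
Start with a type of genus $h_1\ge2$. After $O(\log(r+h_1))$ stabilizations, the type contains a curve on which either $h^0(E)=0$ or
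\begin{equation}\label{33}
h^0(E(-33\,o))\ =\ h^0(E'(-33\,o))\ =\ 0.
\end{equation}
\end{prop}

\begin{proof}
Choose $m\ge0$ so that $F_0=E(mo)$ satisfies $-r<\chi(F_0)\le0$, and let $F_0'=E'(-mo)$. For $\ell\ge0$ put
\[
n(\ell)=h^0(F_0(-\ell o)),\qquad n'(\ell)=h^0(F'_0(-\ell o)).
\]
We will track
\[
M=n'(0),\qquad \Phi_J=\sum_{\ell>J}\big(n(\ell)+n'(\ell)\big).
\]
Note that $M-r<n(0)\le M$. None of these numbers increases under plumbing with small $\ep$.

By the theorem just quoted, we can choose the initial curve so that the slopes of $F_0$ lie within $r-1$ of one another. Then $n(\ell)=n'(\ell)=0$ for $\ell\ge h_1+r$. Hence initially $M\le r(h_1+r)$ and $\Phi_0\le2r(h_1+r)^2$.

\smallskip
{\em Claim 1. If $J\ge1$ and $Jr\ge2M$, one plumbing reduces $\Phi_J$ by at least a quarter.}

Apply Lemma~\ref{levels} to $F=F_0(-\ell o)$ with $\ell>J$, and put $I=\ell-J$. Riemann--Roch gives $h^0(F'(-\Delta_I))\ge\chi(F_0')+rJ$, while $h^0(F'(-\Delta_\ell))\le n'(0)$. Since the $\rho'_i$ are nonincreasing,
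\[
\rho'_I\ \ge\ \frac1J\sum_{I\le i<\ell}\rho'_i\ \ge\ r-\frac{n(0)}{J}\ \ge\ \frac r2 .
\]
The mean decrease in $n(\ell)$ is therefore at least
\[
\tfrac12\sum_{i<I}\rho_i\ \ge\ \tfrac12\big(n(\ell)-n(2\ell-J)\big).
\]
Monotonicity of $n$ gives $\sum_{\ell>J}n(2\ell-J)\le\frac12\sum_{\ell>J}n(\ell)$. The same argument applies to $n'$. Summing over $\ell$ and choosing a suitable $g$ proves the claim.

\smallskip
{\em Claim 2. If $M\ge8r$, one plumbing multiplies $M\Phi_0$ by at most $35/36$.}

Take $J=\lceil2M/r\rceil\le3M/r$. If $\Phi_J>JM/4$, then $\Phi_0\le2JM+\Phi_J<9\Phi_J$, and Claim 1 suffices. Otherwise $n(2J)+n'(2J)\le M/4$. Apply Lemma~\ref{levels} to $F=F_0$. Both $\sum_{i<2J}\rho_i$ and $\sum_{i<2J}\rho'_{i+1}$ are at least $M-r-M/4\ge M/2$. The two sequences are nonincreasing, so Chebyshev's sum inequality gives
\[
\frac1r\sum_{i<2J}\rho_i\rho'_{i+1}\ \ge\ \frac{M^2}{8Jr}\ \ge\ \frac M{24}.
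\]
Thus some plumbing reduces $M$ by at least $M/24$.

\smallskip
As long as $M\ge8r$, we have $\Phi_0\ge M-r>0$. So Claim 2 achieves $M<8r$ in $O(\log(r+h_1))$ steps. Claim 1 with $J=16$ then achieves $\Phi_{16}=0$ in $O(\log(r+h_1))$ further steps. At that point $n(17)=n'(17)=0$. If $m\ge17$ this gives $h^0(E)=0$, and if $m\le16$ it gives (\ref{33}).
\end{proof}

\section{Mixing and cancellation}\label{s6}

We now reduce the problem to linear algebra. Take a covered curve of a given type, with $m$ ports that need not be distinct. Suppose that evaluation at these ports is injective on $H^0(E)$ and on $H^0(E')$. The images form a pair of subspaces $U\subset V^m$ and $U'\subset(V^*)^m$. We call such pairs, and their limits in the Grassmannians, {\em attainable} in that type. If $(U,U')$ is attainable, then some curve of that type has $h^0(E)=\dim U$ and $h^0(E')=\dim U'$.

Without changing the type, we may repeat a coordinate, permute the coordinates, or multiply a coordinate by $\lambda g$. We may also forget coordinates, provided that the projection is injective on $U$ and $U'$. Each operation is applied to both subspaces. One further operation costs a handle.

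\begin{lemma}\label{add}
If $(U,U')$ is attainable, then the stabilized type has an attainable pair
\[
\{(v,v_1+v_2):v\in U_1\},\qquad\{(v',v'_1+v'_2):v'\in U'_1\},
\]
where $U_1\subset U$ and $U'_1\subset U'$ have the same codimension. Moreover, $\la v_2,v'_1\ra=\la v_1,v'_2\ra$ for all $v\in U_1$ and $v'\in U'$.
\end{lemma}

\begin{proof}
By compactness of the Grassmannians, the statement passes to limits. So we may assume that $(U,U')$ comes from a curve with ports over distinct points. Plumb at the first two ports $x,y$. Evaluate at fixed ports $\hat x,\hat y$ close to them, at the other old ports, and at the port $z=\ep$. Let $\ep\to0$ along a subsequence, and then let $\hat x\to x$ and $\hat y\to y$. Lemma~\ref{neck}, applied to $E$ and to $E'$, gives the assertion. The codimensions agree because $\chi(E)$ is unchanged.
\end{proof}

Thus one handle adds two coordinates, at the price of passing to subspaces.

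\begin{prop}\label{mix}
Suppose that (\ref{33}) holds. After $O(\log2r)$ stabilizations, the type contains a curve with either $h^0(E)=0$ or $h^0(E)=h^0(E')=1$.
\end{prop}

\begin{proof}
Put $L=33$. By semicontinuity, evaluation at $L$ general ports is injective on $H^0(E)$ and $H^0(E')$. Repeat each port. This gives an attainable pair $(U,U')$ with coordinate maps
\[
a_i,\,b_i:U\to V,\qquad a'_i,\,b'_i:U'\to V^*\qquad(1\le i\le L).
\]
Give $U$ and $U'$ the norms for which $a=(a_i)$ and $a'=(a'_i)$ are isometries into $V^L$ and $(V^*)^L$. Then $b$ and $b'$ are isometries too, and all our steps will preserve these four isometry conditions. Write $n=\dim U$ and $n'=\dim U'$, so that $n\le n'\le Lr$. We continue as long as $n\ge1$ and $n'\ge2$.

For maps $u:U\to V$ and $v':U'\to V^*$, let $[u,v']$ be the matrix of $\la us,v't\ra$ in orthonormal bases. We use the norms $\|M\|_2^2=\tr MM^*$ and $\|M\|_4^4=\tr(MM^*)^2$. With $g$ uniform in $G$, set
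\[
Q=\sum_{i,l}\EE\Big(\big\|[ga_i,b'_l]\big\|_4^4+\big\|[b_l,ga'_i]\big\|_4^4\Big),
\qquad R=\frac{nn'(n+n')}{r^2}.
\]
Passing to subspaces does not increase $Q$. Initially $Q\le2L^3r$, since each matrix is a contraction.

Choose $g_i\in G$ and unit complex numbers $\lambda_i$ independently and uniformly, and put
\[
u=\sum_i\lambda_ig_ia_i,\qquad u'=\sum_i\lambda_ig_ia'_i .
\]
We claim that
\begin{equation}\label{fourth}
\sum_l\EE\Big(\big\|[u,b'_l]\big\|_4^4+\big\|[b_l,u']\big\|_4^4\Big)\ \le\ Q+2LR.
\end{equation}
To see this, fix $l$ and write $M_i=[g_ia_i,b'_l]$. Averaging over the $\lambda_i$ and using independence gives
\[
\EE\Big\|\sum_i\lambda_iM_i\Big\|_4^4\ \le\ \sum_i\EE\|M_i\|_4^4+\Big\|\sum_i\EE M_iM_i^*\Big\|_2^2+\Big\|\sum_i\EE M_i^*M_i\Big\|_2^2 .
\]
By Schur orthogonality, $\sum\EE M_iM_i^*$ is $\|b'_l\|_2^2/r$ times the $n\times n$ identity matrix. Similarly, $\sum\EE M_i^*M_i$ is $n/r$ times the Gram matrix of $b'_l$. The last two terms above therefore sum to at most $R$. The matrices $[b_l,u']$ are treated in the same way, and (\ref{fourth}) follows.

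\smallskip
{\em Case 1: $Q\ge8R$.} Let $\zeta=e^{2\pi i/L}$, and replace $a_j$ by
\[
L^{-1/2}\sum_i\zeta^{ij}\lambda_ig_ia_i .
\]
Replace $a'_j$ by the same combination of the $a'_i$. These substitutions are unitary, so $a$ and $a'$ remain isometries. Each new $a_j$, and each of its translates under $G$, has the law of $L^{-1/2}u$. The same holds for $a'_j$ and $u'$. By (\ref{fourth}), the mean of the new $Q$ is at most $Q/L+2R\le Q/2$. Choose $g_i$ and $\lambda_i$ achieving this bound, and carry out the substitution by at most $L^2$ applications of Lemma~\ref{add}. This reduces $Q$ by at least half.

\smallskip
{\em Case 2: $Q<8R$.} Consider the matrices $\omega_l=[b_l,u']-[u,b'_l]$. Schur orthogonality gives
\[
m_2:=\sum_l\EE\|\omega_l\|_2^2\ =\ \frac{2nn'}{r}-2\,{\rm Re}\,\xi,\qquad
\xi=\sum_{i,l,s,t}\EE\,\la ga_is,b'_lt\ra\,\overline{\la b_ls,ga'_it\ra},
\]
where $s$ and $t$ run over orthonormal bases. If $V\not\cong V^*$, then $\xi=0$. Otherwise, identify $V^*$ with $V$ by an equivariant isometry. Schur orthogonality then gives $\xi=r^{-1}\sum_{s,t}X_{st}Y_{st}$. Here $X$ is the matrix of Hermitian products of the orthonormal families $\{as\}$ and $\{a't\}$, and $Y$ is a matrix of the same kind formed from $b$ and $b'$. Both are contractions of rank at most $n$, so $|\xi|\le n/r$. As $n'\ge2$, we get $m_2\ge nn'/r$ in either case.

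On the other hand, (\ref{fourth}) gives
\[
m_4:=\sum_l\EE\|\omega_l\|_4^4\ \le\ 8(Q+2LR)\ \le\ 1184\,\frac{nn'^2}{r^2}.
\]
Let $\rho$ be the largest rank taken by any $\omega_l$. Since $\|\omega_l\|_2^2\le\sqrt\rho\,\|\omega_l\|_4^2$, the Cauchy--Schwarz inequality gives
\[
\rho\ \ge\ \frac{m_2^2}{Lm_4}\ \ge\ \frac n{40000}.
\]

Fix $l$, $g_i$ and $\lambda_i$ attaining $\rho$. Form the coordinate $(u,u')$ by $L-1$ applications of Lemma~\ref{add}. This passes to subspaces of some common codimension $j$, on which $\omega_l$ has rank at least $\rho-2j$. Apply the lemma once more, to the coordinates $u$ and $b_l$, and then forget the extra coordinates. Altogether $n$ decreases by at least $\max(j,\rho-j)\ge n/80000$.

\smallskip
Neither case increases $n$ or $Q$. Case 1 occurs only when $Q\ge8R\ge16/r^2$, so it occurs $O(\log2r)$ times. Case 2 also occurs $O(\log2r)$ times, because initially $n\le Lr$. Each step uses at most $L^2$ handles. The process stops with $n=0$ or $n=n'=1$.
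\end{proof}

\section{Proofs of Theorem~\ref{Main} and Corollary~\ref{Count}}\label{s7}

\begin{proof}[Proof of Theorem~\ref{Main}]
Fix a type of genus $h$ and an irreducible representation $V$. We first find one curve of this type with $h^0(E_V)=e(V)$.

By Proposition~\ref{split}, the type is an iterated stabilization of a type of genus $h_1\le402\log|G|+3$. Since $r\le|G|$, Propositions~\ref{balance} and~\ref{mix} together require $O(\log2|G|)$ stabilizations. They produce a curve on which either one of $h^0(E)$ and $h^0(E')$ vanishes, or both equal 1.

Suppose that both equal 1, so that $\chi(E)=0$. Let $s$ and $t$ be nonzero sections of $E$ and $E'$, and choose ports $x,y$ over distinct points at which neither vanishes. Consider the function
\[
g\ \longmapsto\ \la gs(y),t(x)\ra-\la s(x),gt(y)\ra .
\]
If $V\not\cong V^*$, it is a difference of nonzero matrix coefficients of inequivalent irreducible representations, so it is not identically zero.

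If $V\cong V^*$, the exponents other than $\frac12$ cancel in pairs. Then $\chi(E)=0$ forces $V$ to be admissible, and the invariant bilinear form identifies $E'$ with $E$. If the form is skew, take $t=s$. The function becomes $-2\la s(x),gs(y)\ra$, which again is not identically zero.

In these two cases, one more plumbing removes the section, by (\ref{drop}). In the remaining case, $V$ is the complexification of an admissible real representation and $h^0(E)=1$.

If $B$ is large enough, we have used at most $h-h_1$ stabilizations. Perform the remaining ones with small $\ep$, which does not increase $h^0$. We obtain a curve of the required type. On it, $h^0(E_V)\le1$ if $V$ is admissible of real type, and $h^0(E_V)=\max(\chi(E_V),0)$ otherwise. The parity in the first case depends only on the type, by Lemma~\ref{serre}. Thus $h^0(E_V)=e(V)$.

The bundles $E_V$ of a given type form a holomorphic family over the connected Teichm\"uller space of pointed curves. By semicontinuity, the equality fails only on a proper analytic subset. There are finitely many spin structures, homomorphisms $\phi$ and representations $V$ to consider. The locus in the moduli space of pointed spin curves where some equality fails is therefore nowhere dense. It is Zariski closed, because $E_V$ varies algebraically on the Hurwitz space, which is finite over that moduli space.
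\end{proof}

\begin{proof}[Proof of Corollary~\ref{Count}]
Formula (\ref{pred}) follows from $f_*N_f=\bigoplus E_V^{\mu_V}$. Let $S_G(c,\epsilon)$ be the number of surjections $\phi$ onto $G$ with classes $c$ and $\epsilon_\phi=\epsilon$. The numbers $e(V)$ depend only on $c$ and $\epsilon$. Hence, for $h\ge B\log(2\cdot d!)$,
\begin{equation}\label{formula}
P^{h,p}_{m^1,\dots,m^k}(t)\ =\ \frac1{d!}\sum_{G\le S_d}\ \sum_{c,\,\epsilon}S_G(c,\epsilon)\ t^{\,\sum_V\mu_Ve(V)},
\end{equation}
where $c_j$ runs over the classes of $G$ of cycle type $m^j$.

Theorem~\ref{Rec}(c) counts all homomorphisms to $G$ with given $c$ and $\epsilon$. If $\phi$ has image $G'\le G$, an admissible representation of $G$ restricts to a sum of admissible representations of $G'$. Its parity is the product of their parities. Subtracting the contributions of the proper subgroups therefore determines $S_G$ by induction on $|G|$.
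\end{proof}

\section{Examples}\label{s8}

We first show that the genus bound is needed. The construction is Raynaud's \cite{R}, written in terms of theta functions so that the monodromy is visible.

\begin{proof}[Proof of Theorem~\ref{Sharp}]
Let $n$ be the smallest prime factor of $h$, and put $\zeta=e^{2\pi i/n}$. Let $e_1,\dots,e_h$ be the standard basis of $\Z^h$. On the space $V_0$ of functions on $(\Z/n)^h$, define
\[
(A_jv)_\alpha=\zeta^{\alpha_j}v_\alpha,\qquad(B_jv)_\alpha=v_{\alpha+e_j}.
\]
These operators act irreducibly and generate a Heisenberg group of order $n^{2h+1}$. Since $\prod[A_j,B_j]=\zeta^{\pm h}=1$, the assignment $a_j\mapsto A_j$, $b_j\mapsto B_j$ is a representation of $\pi_1D$.

Let $\tau$ be the period matrix of $D$, and let $u$ be the Abel map on its universal cover. Consider the $V_0$-valued function on $\cx^h$ with components
\[
\Theta_\alpha(z)=\sum_{m\in\alpha/n+\Z^h}\exp\big(\pi in\,m^T\tau m+2\pi i\,m^Tz\big).
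\]
It satisfies
\[
\Theta(z+e_j)=A_j\Theta(z),\qquad\Theta(z+\tau e_j)=e^{-(\pi i\tau_{jj}+2\pi iz_j)/n}\,B_j\Theta(z).
\]
For general $v\in\cx^h$, the function $\Theta(u+v)$ is therefore a nonzero section of $V_0\otimes M_v$, where the scalar multipliers define a line bundle $M_v$. Their $n$-th powers are the multipliers of Riemann's theta function, so $\deg M_v=h/n$. Varying $v$ multiplies the multipliers along the $b_j$ by arbitrary constants, and so produces every line bundle of this degree. By semicontinuity, $h^0(V_0\otimes M)>0$ for all $M$ of degree $h/n$. The same then holds for all $M$ of degree $h-1\ge h/n$.

If $n$ is odd, take $V=V_0$. If $n=2$, twist $V_0$ by the character that sends $a_1$ to $e^{2\pi i/3}$ and the other generators to 1. The image $G$ then has order $3\cdot2^{2h+1}$. In both cases $G$ contains a nonreal scalar, so $V$ is not self-dual and $e(V)=0$. But $h^0(E_V)>0$. Since every other summand contributes at least its predicted value, (\ref{pred}) fails for the Galois cover with group $G$.
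\end{proof}

We end with the degree three polynomials for $k\ge1$ points of profile $(3)$. Put $\nu=0$ if $p=+1$ and $\nu=1$ if $p=-1$. Let $\bar k\in\{0,1\}$ be the residue of $k$ modulo 2.

\begin{theorem}
If $h\ge B\log12$, then $P^{h,p}_{(3),\dots,(3)}(t)$ equals
\[
3^{2h-2}\,t^\nu\Bigg[\frac32\sum_{j:\ 3\mid k-2j}\binom kj t^{|k-2j|/3}
+2^{k-1}\Big(\big(2^{h-1}(2^h+p)-1\big)\,t^{\bar k}+2^{h-1}(2^h-p)\,t^{1-\bar k}\Big)\Bigg].
\]
\end{theorem}

\begin{proof}
We evaluate (\ref{formula}). The monodromy group is $\Z/3$ or $S_3$, and the trivial representation contributes $t^\nu$.

For $\Z/3$, suppose that $j$ of the local monodromies equal one generator and $k-j$ equal the other. There are $3^{2h}$ such homomorphisms if $3\mid k-2j$, and none otherwise. The two nontrivial characters have Euler characteristics $\pm(k-2j)/3$. This gives the first term.

For $S_3$, the sign character determines a nontrivial line bundle $\eta$ of order two on $D$. Counting cocycles with coefficients in $\Z/3$ twisted by $\eta$ gives $2^k3^{2h-1}$ homomorphisms for each $\eta$. In the two-dimensional representation $W$, the extension of $S_3$ obtained from $\Pin(W)$ splits. The short lift of a 3-cycle is minus its image under a splitting. Lemma~\ref{serre} therefore gives
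\[
e(W\otimes\cx)\ \equiv\ k+h^0(N)+h^0(N\otimes\eta)\pmod2.
\]
There are $2^{h-1}(2^h+p)$ theta characteristics with the parity of $N$, including $N$ itself, and $2^{h-1}(2^h-p)$ with the opposite parity. This gives the second term.
\end{proof}

At $t=-1$ this polynomial equals $3^{2h-2}\big((-1)^k2^{k+h-1}+p\big)$, in agreement with Lee's formula \cite{L} for the degree three spin Hurwitz numbers.

\end{document}
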